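\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\VMOl}{\operatorname{VMO}_{\rm loc}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{A Short Proof of the Balian-Low Theorem for Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caragea, Lee, Pfander and Philipp showed that a Gabor Riesz sequence on a lattice of rational density cannot have a well-localized generator if its span admits an additional time-frequency shift. We give a short proof of both of their main theorems. The additional shift produces a root of a lattice shift, localization makes this root nearly banded, and the Fredholm index excludes such roots. The argument makes no use of the density, so the uncertainty principle holds for every lattice.
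\end{abstract}

\maketitle

\section{Introduction}

Orthonormal Gabor bases have poorly localized generators. This is the content of the Balian-Low theorem. To state it, write $\pi(u,\eta)f(x)=e^{2\pi i\eta x}f(x-u)$. For $g\in L^2(\R)$ and a lattice $\La\subset\R^2$, let $(g,\La)$ be the Gabor system $(\pi(\la)g)_{\la\in\La}$ and let $\calG(g,\La)$ be its closed linear span.

\begin{thm}[\cite{balian,low}]
If $(g,\Z^2)$ is an orthonormal basis of $L^2(\R)$, then
\begin{equation}\label{e:up}
\Big(\int|x-\alpha|^q|g(x)|^2\,dx\Big)\Big(\int|\omega-\beta|^p|\wh g(\omega)|^2\,d\omega\Big)=\infty,\qquad\alpha,\beta\in\R,
\end{equation}
holds with $p=q=2$.
\end{thm}

Gautam \cite{gautam} extended this to Riesz bases and all conjugate exponents. He showed that a finite product in \eqref{e:up} forces the Zak transform $Zg$ to have locally vanishing mean oscillation (VMO), which is impossible for a Riesz basis. Caragea, Lee, Pfander and Philipp \cite{clpp} then replaced completeness by the much weaker assumption that $\calG(g,\La)$ contains one additional time-frequency shift of $g$. The purpose of this paper is a simpler proof of their two main results. The first is \cite[Theorem 1.4]{clpp}, except that we drop the hypothesis that $\La$ has rational density.

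\begin{thm}\label{t:main}
Let $g\in L^2(\R)$ and let $\La\subset\R^2$ be any lattice such that $(g,\La)$ is a Riesz basis of $\calG(g,\La)$. If $\pi(z)g\in\calG(g,\La)$ for some $z\in\R^2\setminus\La$, then \eqref{e:up} holds for all $p,q\in(1,\infty)$ with $\frac1p+\frac1q=1$.
\end{thm}

The second is \cite[Theorem 1.5]{clpp}.

\begin{thm}\label{t:vmo}
If, in the situation of Theorem \ref{t:main}, the lattice $\La$ is contained in $\Q^2$, then $Zg\notin\VMOl(\R^2)$.
\end{thm}

The proof in \cite{clpp} normalizes the lattice by metaplectic operators, which requires tracking the regularity of $g$ under dilations and chirps. It then analyzes a matrix of Zak transforms and a determinant derived from it. It relies on Gautam's embedding into VMO and on a divisibility result of Cabrelli, Molter and Pfander \cite{cmp}, who had treated generators in the Feichtinger algebra $S_0(\R)$. The quantitative version in \cite{quant} uses the theorem of \cite{clpp} as an input. In \cite{clpv}, Caragea, Lee, Philipp and Voigtlaender removed the rationality assumption for $g\in S_0(\R)$, using the classification of traces of projections in irrational rotation algebras. They left the case $p=q=2$ of Theorem \ref{t:main} open for irrational density, and we know of no earlier solution.

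Our proof needs none of these tools. It takes place in the coefficient space $\ell^2(\La)$ and has three steps.
\begin{enumerate}
\item The additional shift can be taken to be $\pi(b/N)$, where $N\ge2$ and $b$ belongs to a basis of $\La$. On coefficients it acts as an $N$-th root of the shift by $b$.
\item If $g$ is well localized, an average of this root is a band operator whose $N$-th power is still close to the shift.
\item On a half-line the shift has Fredholm index $-1$, which is not divisible by $N$.
\end{enumerate}
Apart from elementary Fourier analysis, we use only the basic properties of the Fredholm index and of closed subgroups of a torus. The Zak transform is needed only for Theorem \ref{t:vmo}, whose statement involves it.

Several ideas are borrowed. Iterating the additional shift until it returns to the lattice, and deriving a contradiction from divisibility, is the strategy of \cite{cmp,clpp}. The reduction in step (1) appears in \cite{clpv}. Averaging a VMO function to obtain a topological invariant goes back to Coifman and Semmes (see \cite{daub}) and to Brezis and Nirenberg \cite{bn}, and it is used in \cite{gautam,clpp}. Lemma \ref{l:decay} is a matrix counterpart of Gautam's embedding, and similar truncations occur in \cite{no}. The index in step (3) is classical. It is the flow of a banded unitary \cite{kitaev,gnvw}, and it underlies the Toeplitz extension of \cite{pv}. For the link between the Balian-Low theorem and noncommutative tori, see \cite{luef}. Our contribution is to average the coefficient operator itself and to apply the index to the result.

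Section \ref{s:prelim} fixes notation and estimates the Gram matrix of a localized generator. Section \ref{s:vmo} introduces operators of vanishing mean oscillation and shows that the shift has no root among them. The two theorems are deduced in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

A lattice is a set $\La=\Z a+\Z b$ with linearly independent $a,b\in\R^2$. Its dual lattice is $\La^*=\{\xi:\la\cdot\xi\in\Z\text{ for all }\la\in\La\}$. We write $(e_\la)$ for the standard basis of $\ell^2(\La)$ and $X_{\la\mu}=\langle Xe_\mu,e_\la\rangle$ for the entries of an operator $X$. A bounded operator is a \emph{band operator} if $X_{\la\mu}=0$ for all but finitely many values of $\la-\mu$. The same term is used on $\ell^2(\Z)$.

The map $z\mapsto\pi(z)f$ is continuous for each $f\in L^2(\R)$. The product $\pi(z)\pi(z')$ is a unimodular multiple of $\pi(z+z')$, so time-frequency shifts commute up to unimodular constants. With $\wh f(\omega)=\int f(x)e^{-2\pi ix\omega}dx$, the Fourier transform of $\pi(u,\eta)f$ is a unimodular multiple of $\pi(\eta,-u)\wh f$.

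Let $(g,\La)$ be a Riesz sequence, that is, a Riesz basis of $\calG(g,\La)$. Then there are $A,B>0$ with
\[
A\|c\|^2\le\Big\|\sum_{\la\in\La}c_\la\pi(\la)g\Big\|^2\le B\|c\|^2,\qquad c\in\ell^2(\La).
\]
The upper bound is equivalent to the Bessel inequality $\sum_\la|\langle f,\pi(\la)g\rangle|^2\le B\|f\|^2$. Commuting shifts, we obtain for all $f\in L^2(\R)$ and $z\in\R^2$ that
\begin{equation}\label{e:bessel}
\sum_{\la\in\La}|\langle f,\pi(\la+z)g\rangle|^2\le B\|f\|^2,\qquad
\sum_{\la\in\La}|\langle\pi(z)g,\pi(\la)f\rangle|^2\le B\|f\|^2 .
\end{equation}
The \emph{cross-Gram operator} $C_z$ is the bounded operator on $\ell^2(\La)$ with entries
\[
(C_z)_{\la\mu}=\langle\pi(z)\pi(\mu)g,\pi(\la)g\rangle .
\]
These satisfy $|(C_z)_{\la\mu}|=\gamma_{\la-\mu}$, where $\gamma_\nu:=|\langle\pi(z)g,\pi(\nu)g\rangle|$.

The Zak transform $Zf(x,\omega)=\sum_{k\in\Z}f(x+k)e^{-2\pi ik\omega}$ is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$. It satisfies
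\begin{equation}\label{e:zak}
Z\pi(u,\eta)f(x,\omega)=e^{2\pi i\eta x}Zf(x-u,\omega-\eta),\qquad Z\pi(\mu)f=\chi_\mu Zf\quad(\mu\in\Z^2),
\end{equation}
where $\chi_\mu(x,\omega)=e^{2\pi i(\mu_2x-\mu_1\omega)}$. Moreover, $(f,\Z^2)$ satisfies a Bessel inequality if and only if $Zf\in L^\infty(\R^2)$; see \cite[Chapter 8]{gr}.

Let $F_Q$ be the mean of a function $F$ over a square $Q$, and let $M_Q(F)=(|F-F_Q|)_Q$. Membership in $\VMOl(\R^2)$ requires that $M_Q(F)\to0$ as $|Q|\to0$, uniformly over the squares in any bounded set. Products of bounded functions in $\VMOl(\R^2)$ remain in this space, because $M_Q(FH)\le2\|F\|_\infty M_Q(H)+2\|H\|_\infty M_Q(F)$.

A bounded Hilbert space operator $X$ is \emph{Fredholm} if its kernel has finite dimension and its range has finite codimension. Its index is the first number minus the second. The index is locally constant in the operator norm, additive under products, and unchanged by finite rank perturbations. If $X$ and $XY$ are Fredholm, so is $Y$. See \cite[Chapter XI]{conway}.

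The following lemma transfers localization from $g$ to the entries of $C_z$.

\begin{lem}\label{l:tail}
Let $(g,\La)$ be a Riesz sequence such that $\int|x|^q|g|^2\,dx$ and $\int|\omega|^p|\wh g|^2\,d\omega$ are finite, where $p,q>0$. Then, for each fixed $z$,
\begin{equation}\label{e:tail}
\sum_{\nu\in\La,\,|\nu_1|>r}\gamma_\nu^2=o(r^{-q})\qquad\text{and}\qquad\sum_{\nu\in\La,\,|\nu_2|>r}\gamma_\nu^2=o(r^{-p})\qquad(r\to\infty).
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $\phi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Put $\phi_r=\phi(\cdot/r)$ and $f=\pi(z)g$. If $|\nu_1|>r$, then $\phi_rf$ and $\pi(\nu)(\phi_rg)$ have disjoint supports, so
\[
\langle f,\pi(\nu)g\rangle=\langle(1-\phi_r)f,\pi(\nu)g\rangle+\langle\phi_rf,\pi(\nu)[(1-\phi_r)g]\rangle .
\]
The function $\phi_rf=\int\wh\phi(t)\,\pi(0,t/r)f\,dt$ is a superposition of time-frequency shifts of $g$. Hence \eqref{e:bessel} and Minkowski's inequality give
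\[
\Big(\sum_{|\nu_1|>r}\gamma_\nu^2\Big)^{1/2}\le\sqrt B\,\Big(\|(1-\phi_r)f\|+\|\wh\phi\|_{L^1}\|(1-\phi_r)g\|\Big).
\]
The right side is $o(r^{-q/2})$, since $|x|^{q/2}f$ and $|x|^{q/2}g$ belong to $L^2(\R)$. The second estimate is the first one applied to $\wh g$, with $\La$ and $z$ rotated by $(u,\eta)\mapsto(\eta,-u)$.
\end{proof}

\section{Operators of Vanishing Mean Oscillation}\label{s:vmo}

For $\xi\in\R^2$ let $D_\xi$ be the diagonal unitary operator $D_\xi e_\la=e^{2\pi i\la\cdot\xi}e_\la$. For a bounded operator $X$ on $\ell^2(\La)$ put
\[
X(\xi):=D_\xi XD_\xi^*,\qquad\text{so that}\qquad X(\xi)_{\la\mu}=e^{2\pi i(\la-\mu)\cdot\xi}X_{\la\mu}.
\]
The map $X\mapsto X(\xi)$ preserves products, norms and positivity. The map $\xi\mapsto X(\xi)$ is strongly continuous and $\La^*$-periodic. For a rectangle $E\subset\R^2$ we define, using strong integrals,
\[
X_E:=\frac1{|E|}\int_EX(\xi)\,d\xi,\qquad
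\osc_E(X):=\sup_{\|c\|\le1}\Big(\frac1{|E|}\int_E\|(X(\xi)-X_E)c\|^2\,d\xi\Big)^{1/2}.
\]
Clearly $\|X_E\|\le\|X\|$. The quantity $\osc_E$ is a seminorm, and it does not change when $X$ is multiplied on either side by a diagonal unitary operator. Since the mean minimizes the mean square deviation, every bounded operator $R$ satisfies
\begin{equation}\label{e:min}
\osc_E(X)\le\sup_{\|c\|\le1}\Big(\frac1{|E|}\int_E\|(X(\xi)-R)c\|^2\,d\xi\Big)^{1/2}.
\end{equation}

\begin{defn}
A sequence $\calE=(E_k)$ of rectangles is \emph{shrinking} if $\sup_{\xi\in E_k}|\xi|\to0$. For such a sequence, $\VMO(\calE)$ is the space of bounded operators $X$ on $\ell^2(\La)$ with $\osc_{E_k}(X)\to0$.
\end{defn}

\begin{lem}\label{l:inverse}
If $G,C\in\VMO(\calE)$ and $G\ge A\,\mathrm{Id}$ with $A>0$, then $G^{-1}C\in\VMO(\calE)$.
\end{lem}

\begin{proof}
Let $S=G^{-1}C$. Both $G(\xi)$ and $G_E$ are bounded below by $A\,\mathrm{Id}$. The operator $R=(G_E)^{-1}C_E$ thus has norm at most $\|C\|/A$, and
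\[
G(\xi)\big(S(\xi)-R\big)=\big(C(\xi)-C_E\big)-\big(G(\xi)-G_E\big)R .
\]
By \eqref{e:min}, $A\osc_E(S)\le\osc_E(C)+A^{-1}\|C\|\osc_E(G)$.
\end{proof}

The next lemma is the only place where the relation between $p$ and $q$ is used.

\begin{lem}\label{l:decay}
Let $p,q\in(1,\infty)$ with $\frac1p+\frac1q=1$, and let $E_k=[0,2^{-k/q}]\times[0,2^{-k/p}]$. If $X$ is bounded and $|X_{\la\mu}|\le\gamma_{\la-\mu}$ for a sequence $\gamma$ satisfying \eqref{e:tail}, then $X\in\VMO(\calE)$.
\end{lem}

\begin{proof}
Let $\Delta_j=\{\nu\in\La:|\nu_1|\le2^{j/q},\ |\nu_2|\le2^{j/p}\}$ for $j\ge0$, and $\Delta_{-1}=\varnothing$. Then $\#\Delta_j=O(2^j)$, while $\sum_{\nu\notin\Delta_j}\gamma_\nu^2=o(2^{-j})$ by \eqref{e:tail}. The Cauchy-Schwarz inequality shows that
\[
t_j:=\sum_{\nu\in\Delta_j\setminus\Delta_{j-1}}\gamma_\nu\longrightarrow0 .
\]
Given $k$, write $X=X'+X''$, where the band operator $X'$ retains the entries with $\la-\mu\in\Delta_k$. We apply \eqref{e:min} with $R=X'$ and estimate the two terms of $X(\xi)-X'=(X'(\xi)-X')+X''(\xi)$.

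Put $\varepsilon=\min(\frac1p,\frac1q)$. For $\xi\in E_k$ and $\nu\in\Delta_j$ with $j\le k$, we have $|\nu\cdot\xi|\le2\cdot2^{-\varepsilon(k-j)}$. The diagonal $\la-\mu=\nu$ of $X$ is an operator of norm at most $\gamma_\nu$. Therefore
\[
\|X'(\xi)-X'\|\le\sum_{\nu\in\Delta_k}\gamma_\nu|e^{2\pi i\nu\cdot\xi}-1|\le4\pi\sum_{j=0}^k2^{-\varepsilon(k-j)}t_j ,
\]
and the right side tends to $0$ as $k\to\infty$.

Let $\Omega$ be a fundamental parallelogram of $\La^*$ centered at $0$. For large $k$ it contains $E_k$. Parseval's identity, applied to each coordinate of $X''(\xi)c$, yields for $\|c\|\le1$ that
\[
\frac1{|E_k|}\int_{E_k}\|X''(\xi)c\|^2d\xi\le2^k\int_\Omega\|X''(\xi)c\|^2d\xi=2^k|\Omega|\sum_{\la,\mu}|X''_{\la\mu}c_\mu|^2\le2^k|\Omega|\sum_{\nu\notin\Delta_k}\gamma_\nu^2 .
\]
This also tends to $0$.
\end{proof}

We now come to the obstruction behind both theorems. Fix a basis $a,b$ of $\La$ and write $e_{m,n}=e_{ma+nb}$.

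\begin{prop}\label{p:root}
Let $N\ge2$ be an integer and $\delta\in\R$. Define unitary operators on $\ell^2(\La)$ by
\[
Je_{m,n}=e_{m+1,n},\qquad Le_{m,n}=e^{2\pi iN\delta m}e_{m,n+1}.
\]
For no shrinking sequence $\calE$ is there an $S\in\VMO(\calE)$ with $SJ=e^{2\pi i\delta}JS$ and $S^N=L$.
\end{prop}

\begin{proof}
Suppose that $S$ exists.

\emph{Step 1: Passing to a band operator.} We have
\[
L(\xi)-(S_E)^N=S(\xi)^N-(S_E)^N=\sum_{j=0}^{N-1}S(\xi)^j\big(S(\xi)-S_E\big)(S_E)^{N-1-j}.
\]
Averaging over $E$ gives $\|L_E-(S_E)^N\|\le N\|S\|^{N-1}\osc_E(S)$. Since $L(\xi)=e^{2\pi ib\cdot\xi}L$, we also have $L_{E_k}\to L$ in norm. So $\|(S_E)^N-L\|<1$ for some $E=E_k$.

By periodicity, $S_E=\int_{\R^2/\La^*}\psi(\xi)S(\xi)\,d\xi$ with $\psi\in L^1(\R^2/\La^*)$. Replace $\psi$ by a trigonometric polynomial close to it in $L^1$. The resulting integral $K$ is a band operator, and it is close to $S_E$ in norm. Because $J(\xi)$ is a scalar multiple of $J$, every $S(\xi)$ satisfies the same commutation relation with $J$ as $S$ does. We have thus found a band operator $K$ with
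\begin{equation}\label{e:K}
KJ=e^{2\pi i\delta}JK\qquad\text{and}\qquad\|K^N-L\|<1 .
\end{equation}

\emph{Step 2: Fourier series in $m$.} Identify $\ell^2(\La)$ with $L^2(\R/\Z,\ell^2(\Z))$ by sending $e_{m,n}$ to the function $s\mapsto e^{2\pi ims}e_n$. Then $J$ is multiplication by $e^{2\pi is}$. With the bilateral shift $\Sigma e_n=e_{n+1}$, we have $(Lf)(s)=\Sigma f(s+N\delta)$.

Define $\kappa(s)e_n:=(Ke_{0,n})(s)$. As $K$ is a band operator, $\kappa$ is a trigonometric polynomial whose coefficients are band operators on $\ell^2(\Z)$. By \eqref{e:K}, $Ke_{m,n}=e^{2\pi im\delta}J^mKe_{0,n}$, which means that $(Kf)(s)=\kappa(s)f(s+\delta)$. Hence
\[
(K^Nf)(s)=\rho(s)f(s+N\delta),\qquad\rho(s):=\kappa(s)\kappa(s+\delta)\cdots\kappa(s+(N-1)\delta).
\]
Since $\rho$ is norm continuous, \eqref{e:K} implies $\|\rho(s)-\Sigma\|<1$ for every $s$.

\emph{Step 3: The index.} Let $X^+$ denote the compression of an operator $X$ on $\ell^2(\Z)$ to $\ell^2(\{0,1,2,\dots\})$. The unilateral shift $\Sigma^+$ is an isometry of index $-1$. The operator $(\Sigma^+)^*\rho(s)^+$ has distance less than $1$ from the identity, so it is invertible. Thus $\rho(s)^+$ is Fredholm of index $-1$. For band operators $X$ and $Y$, the difference $(XY)^+-X^+Y^+$ has finite rank. Consequently
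\[
\kappa(s)^+\kappa(s+\delta)^+\cdots\kappa(s+(N-1)\delta)^+
\]
is Fredholm of index $-1$ for every $s$. In particular, the first factor has a range of finite codimension, and the last factor has a kernel of finite dimension. As $s$ is arbitrary, every $\kappa(s)^+$ is Fredholm. By continuity, its index is an integer $d$ independent of $s$. Additivity now gives $Nd=-1$, which is impossible.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:vmo}}\label{s:proof}

Both theorems follow from one criterion.

\begin{prop}\label{p:core}
Let $(g,\La)$ be a Riesz sequence. Suppose there is a shrinking sequence $\calE$ such that $C_z\in\VMO(\calE)$ for all $z\in\R^2$. Then $\pi(z)g\notin\calG(g,\La)$ for all $z\in\R^2\setminus\La$.
\end{prop}

We first put the additional shift into a normal form (cf.\ \cite{clpv}).

\begin{lem}\label{l:normal}
Let $\calG=\calG(g,\La)$. If $\pi(z)g\in\calG$ for some $z\notin\La$, then there are a basis $a,b$ of $\La$ and a prime $N$ such that $\pi(b/N)\calG\subset\calG$.
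\end{lem}

\begin{proof}
The set $\Gamma=\{w\in\R^2:\pi(w)\calG\subset\calG\}$ is closed, is stable under addition, and contains $\La$. It contains $z$, because $\pi(z)\pi(\la)g$ is a multiple of $\pi(\la)\pi(z)g\in\calG$. A nonempty closed subsemigroup of a compact group is a subgroup, so $\Gamma/\La$ is a nontrivial closed subgroup of the torus $\R^2/\La$. Such a subgroup is finite or contains a circle. In either case it has an element of some prime order $N$.

Represent this element as $kb/N$, where $k\in\N$ and $b$ is a primitive vector of $\La$. Then $N\nmid k$, so $lk\equiv1\pmod N$ for some $l\in\N$. Thus $b/N\in l(kb/N)+\La\subset\Gamma$. Finally, every primitive vector belongs to a basis of $\La$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
Assume the contrary and take $a,b,N$ from Lemma \ref{l:normal}. Put $V=\pi(a)$ and $W=\pi(b/N)$, so that $WV=e^{2\pi i\delta}VW$ for some $\delta\in\R$. The vector $V^mW^{Nn}g$ is a unimodular multiple of $\pi(ma+nb)g$. Hence
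\[
Te_{m,n}:=V^mW^{Nn}g
\]
defines a bounded operator $T:\ell^2(\La)\to L^2(\R)$ with range $\calG(g,\La)$ and $T^*T\ge A\,\mathrm{Id}$. Since $W$ leaves this range invariant, $WT=TS$ for a bounded operator $S$. Explicitly,
\[
S=(T^*T)^{-1}T^*WT .
\]
The operators $T^*T$ and $T^*WT$ differ from $C_0$ and $C_{b/N}$ only by diagonal unitary factors. So $S\in\VMO(\calE)$ by Lemma \ref{l:inverse}.

With $J$ and $L$ as in Proposition \ref{p:root}, the definition of $T$ gives $VT=TJ$ and $W^NT=TL$. As $T$ is injective, it follows that $SJ=e^{2\pi i\delta}JS$ and $S^N=L$. This contradicts Proposition \ref{p:root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that the product in \eqref{e:up} is finite for some $\alpha,\beta$ and some conjugate $p,q$. Since $g\ne0$, both factors are positive, hence both are finite. As $g\in L^2(\R)$, they remain finite for $\alpha=\beta=0$. By Lemmas \ref{l:tail} and \ref{l:decay}, every $C_z$ belongs to $\VMO(\calE)$ for the rectangles of Lemma \ref{l:decay}. Proposition \ref{p:core} then rules out the additional shift.
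\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vmo}]
Suppose that $Zg\in\VMOl(\R^2)$, and let $E_k=[-\frac1k,\frac1k]^2$. By Proposition \ref{p:core}, it suffices to show that every $C_z$ belongs to $\VMO(\calE)$. The group $\La_0=\La\cap\Z^2$ has finite index in both $\La$ and $\Z^2$. Summing \eqref{e:bessel} over the cosets of $\La_0$ in $\Z^2$ gives a Bessel inequality for $(g,\Z^2)$. Thus $Zg$ is bounded.

Let $f$ and $h$ be time-frequency shifts of $g$. By \eqref{e:zak}, the $\Z^2$-periodic function $F=Zf\,\overline{Zh}$ is bounded and belongs to $\VMOl(\R^2)$. Consider the operator $Y$ on $\ell^2(\Z^2)$ with entries $Y_{\la\mu}=\langle\pi(\mu)f,\pi(\la)h\rangle=\langle F\chi_\mu,\chi_\la\rangle$. Identify $e_\mu$ with $\chi_\mu\in L^2(\R^2/\Z^2)$. Then $Y$ is multiplication by $F$, and $Y(\xi)$ is multiplication by $F(\,\cdot+(\xi_2,-\xi_1))$. By Fubini's theorem and periodicity,
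\[
\osc_{E_k}(Y)^2\le\sup_{y\in[0,1]^2}\big(|F-F_{y+E_k}|^2\big)_{y+E_k}\le2\|F\|_\infty\sup_{y\in[0,1]^2}M_{y+E_k}(F)\longrightarrow0 .
\]

Now $C_z$ is a finite sum of blocks, one for each pair of cosets of $\La_0$ in $\La$. Let $X$ be the block with rows in $\la_0+\La_0$ and columns in $\mu_0+\La_0$. Take $f=\pi(z+\mu_0)g$ and $h=\pi(\la_0)g$. Commuting shifts, we find unimodular numbers $\theta_\mu,\theta'_\la$ such that
\[
X_{\la_0+\la,\,\mu_0+\mu}=\overline{\theta'_\la}\,Y_{\la\mu}\,\theta_\mu,\qquad\la,\mu\in\La_0 .
\]
Define contractions $P,P':\ell^2(\La)\to\ell^2(\Z^2)$ by $Pe_{\mu_0+\mu}=\theta_\mu e_\mu$ and $P'e_{\la_0+\la}=\theta'_\la e_\la$ for $\la,\mu\in\La_0$, and by zero on the remaining basis vectors. Then $X(\xi)=e^{2\pi i(\la_0-\mu_0)\cdot\xi}P'^*Y(\xi)P$. Applying \eqref{e:min} with $R=P'^*Y_{E_k}P$ gives
\[
\osc_{E_k}(X)\le\osc_{E_k}(Y)+O(1/k)\longrightarrow0 .
\]
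Summing over the blocks completes the proof.
\end{proof}

\begin{rem}
(a) If $g\in S_0(\R)$, then $\gamma\in\ell^1(\La)$ for every $z$ and every lattice \cite[Chapter 12]{gr}. The function $\xi\mapsto C_z(\xi)$ is then norm continuous, so $C_z\in\VMO(\calE)$ for every shrinking $\calE$. Proposition \ref{p:core} therefore also contains the $S_0$ theorems of \cite{cmp,clpv}.

(b) Avoiding metaplectic operators matters when $p\ne2$. The proof in the arXiv version of \cite{clpp} uses that multiplication by a chirp preserves finiteness of the product in \eqref{e:up} for some conjugate pair. This can fail. For $g(x)=(1+x^2)^{-5/8}$ the product is finite with $p=4$ and $q=\frac43$. For $h(x)=e^{2\pi ix^2}g(x)$, neither $xh$ nor $h'$ lies in $L^2(\R)$, so the product is infinite for every conjugate pair. The proof above has no such step.
\end{rem}

\begin{prob}
In the proof of Theorem \ref{t:vmo}, rationality of $\La$ serves only to verify the hypothesis of Proposition \ref{p:core}. Does that hypothesis hold for every Riesz sequence $(g,\La)$ with $Zg\in\VMOl(\R^2)$? A positive answer would extend Theorem \ref{t:vmo} to all lattices; compare the problem at the end of \cite{clpp}.
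\end{prob}

\begin{thebibliography}{99}

\bibitem{balian} R. Balian, \emph{Un principe d'incertitude fort en th\'eorie du signal ou en m\'ecanique quantique}, C. R. Acad. Sci. Paris 292 (1981), 1357--1362.

\bibitem{bn} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. (N.S.) 1 (1995), 197--263.

\bibitem{cmp} C. Cabrelli, U. Molter, and G.E. Pfander, \emph{Time-frequency shift invariance and the Amalgam Balian-Low theorem}, Appl. Comput. Harmon. Anal. 41 (2016); arXiv:1410.7085.

\bibitem{clpp} A. Caragea, D.G. Lee, G.E. Pfander, and F. Philipp, \emph{A Balian-Low theorem for subspaces}, J. Fourier Anal. Appl. 25 (2019); arXiv:1801.09237.

\bibitem{quant} A. Caragea, D.G. Lee, F. Philipp, and F. Voigtlaender, \emph{A quantitative subspace Balian-Low theorem}, Appl. Comput. Harmon. Anal. 55 (2021); arXiv:1904.12250.

\bibitem{clpv} A. Caragea, D.G. Lee, F. Philipp, and F. Voigtlaender, \emph{A Balian-Low type theorem for Gabor Riesz sequences of arbitrary density}, Math. Z. 303 (2023), Paper No. 48; arXiv:1904.12345.

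\bibitem{conway} J.B. Conway, \emph{A Course in Functional Analysis}, 2nd ed., Springer, New York, 1990.

\bibitem{daub} I. Daubechies, \emph{The wavelet transform, time-frequency localization and signal analysis}, IEEE Trans. Inform. Theory 36 (1990), 961--1005.

\bibitem{gautam} S.Z. Gautam, \emph{A critical-exponent Balian-Low theorem}, Math. Res. Lett. 15 (2008); arXiv:math/0703905.

\bibitem{gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{gnvw} D. Gross, V. Nesme, H. Vogts, and R.F. Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. 310 (2012); arXiv:0910.3675.

\bibitem{kitaev} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics 321 (2006), 2--111.

\bibitem{low} F. Low, \emph{Complete sets of wave packets}, in: A Passion for Physics -- Essays in Honor of Geoffrey Chew, World Scientific, Singapore, 1985, 17--22.

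\bibitem{luef} F. Luef, \emph{The Balian-Low theorem and noncommutative tori}, arXiv:1507.00793.

\bibitem{no} S. Nitzan and J.-F. Olsen, \emph{A quantitative Balian-Low theorem}, J. Fourier Anal. Appl. 19 (2013); arXiv:1205.0163.

\bibitem{pv} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory 4 (1980), 93--118.

\end{thebibliography}

\end{document}
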